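\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\def\proof{\noindent{\bf Proof.}\hspace{2mm}}
\def\qed{$\Box$\medskip}
\def\l{\lambda}
\def\gap{\langle\aleph_0,\aleph_1\rangle\rightarrow\langle\lambda,\lambda^+\rangle}
\def\nogap{\langle\aleph_0,\aleph_1\rangle\not\rightarrow\langle\aleph_\omega,\aleph_{\omega+1}\rangle}
\def\fin{\Box^{\rm fin}_{\lambda,D}}
\def\S{{\cal S}}
\def\F{{\cal F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\Fr{{\rm Fr}}
\def\cf{{\rm cf}}

\title{On regular ultrapowers at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\l$ be a strong limit cardinal of cofinality $\omega$. Kennedy and
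Shelah derived Conjectures 18 and 19 of Chang and Keisler at $\l$ from
$2^\l=\l^+$ and the transfer principle $\gap$. The transfer principle is
necessary if their finite square principle is to hold for all regular
filters. We show that for ultrafilters, which are what the conjectures are
about, it is not necessary. We derive both conjectures with a weaker
principle in its place, and obtain the following theorem: relative to a
supercompact cardinal, it is consistent with GCH that both conjectures hold
at every infinite cardinal while $\nogap$. Our second result shows that not
much less will do. If $2^\l=\l^+$ and Conjecture 18 holds at $\l$ for models
of size $\le\l^+$, then $\Box^*_\l$ holds, and $\gap$ holds in a
$\sigma$-centered extension. Finally, both conjectures in their original form
can fail at $\aleph_\omega$ under GCH.
\end{abstract}

\section{Introduction}

Let $D$ be a regular ultrafilter on $\l$, and let all vocabularies have size
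at most $\l$. Conjecture 19 of \cite{CK} says that $M^\l/D$ is
$\l^{++}$-universal for every infinite $M$. Conjecture 18 says that
$M^\l/D\cong N^\l/D$ whenever $M\equiv N$ have size at most $\l$. By the
{\em strong form} of Conjecture 18 we mean the same statement for models of
size at most $\l^+$.

Kennedy and Shelah \cite{KS1} proved Conjecture 19 from the transfer
principle $\gap$, and the strong form of Conjecture 18 from $\gap$ and
$2^\l=\l^+$. Their proofs pass through a finite square principle $\fin$, which
the transfer principle gives for every regular filter $D$. Under GCH the
transfer principle holds at all regular cardinals \cite{Ch}, so what remains
is the question whether it is needed at singular ones. For filters it is: if
$\l$ is a singular strong limit cardinal and $\fin$ holds for a regular filter
generated by $\l$ sets, then $\gap$ \cite[Section 4]{KS1}. The case of
ultrafilters was left for later work, both there and in \cite{KS2}. Kennedy,
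Shelah and V\"a\"an\"anen \cite{KSV1} then refuted the two conjectures at many
singular cardinals above a strongly compact cardinal, and in \cite{KSV2} they
turned to regular cardinals. These results do not say whether the conjectures
imply the transfer principle, or whether they can fail at $\aleph_\omega$.

The first part of this paper locates the ultrafilter case for a strong limit
cardinal $\l$ of cofinality $\omega$. To each filter $F$ on $\omega$ we attach
a principle $\S(F)$, in such a way that for the Fr\'echet filter we get
$\gap$. Theorems~\ref{main} and~\ref{necessary} show that each of the following
statements implies the next:
\begin{enumerate}
\item[(1)] $\gap$.
\item[(2)] $\S(F)$ holds for every tall filter $F$ on $\omega$.
\item[(3)] $\fin$ holds for every regular ultrafilter $D$ on $\l$.
\item[(4)] $\S(E)$ holds for every nonprincipal ultrafilter $E$ on $\omega$.
\item[(5)] $\Box^*_\l$ holds, and $\gap$ holds in an extension by a
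$\sigma$-centered forcing of size at most $2^{\aleph_0}$.
\end{enumerate}
When $2^\l=\l^+$, statement (3) is equivalent to the strong form of Conjecture
18. So this form of the conjecture and the transfer principle are equivalent
up to a small forcing. The main step is from (2) to (3). It rests on a
dichotomy for regular ultrafilters and has no counterpart for filters.

The second part shows that the small forcing cannot be left out.
Theorem~\ref{model} gives a model of GCH in which both conjectures hold at
every infinite cardinal and $\nogap$. Thus the converse which holds for filters
is false for ultrafilters. Weak square was already known not to imply the
transfer principle, as follows from \cite{LH}, but the model used there for this purpose has no
branchless narrow system on $\aleph_{\omega+1}$ and so violates (4). We close
with Theorem~\ref{failure}, by which both conjectures can fail at
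$\aleph_\omega$ under GCH, already for the random graph.

We do not know whether (4) implies (3), and we do not treat singular cardinals
of uncountable cofinality.

\section{Universality and isomorphism}

\begin{definition}
A {\em tree order} on a set of ordinals is a relation $\prec$, contained in
$<$, such that
\begin{equation}\label{tree}
\mbox{if $\alpha<\beta$ and $\beta\prec\gamma$, then }
\ \alpha\prec\beta\iff\alpha\prec\gamma.
\end{equation}
For a filter $D$ on $\l$, the principle $\fin$ says that there are tree orders
$\lhd_i$ on $\l^+$ and integers $n_i$, for $i<\l$, such that every point has
fewer than $n_i$ predecessors in $\lhd_i$, and
$\{i:\alpha\lhd_i\beta\}\in D$ whenever $\alpha<\beta<\l^+$.
\end{definition}

This is the conclusion of \cite[Lemma 4]{KS1}, with $u^\zeta_i$ the set of
$\lhd_i$-predecessors of $\zeta$. We use the following facts from that paper,
where they hold for every infinite $\l$. Part (b) is what the proofs of its
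Theorems 2 and 13 show; see also \cite{KS2}.

\begin{fact}\label{KS}
\begin{enumerate}
\item[(a)] If $\gap$, then $\fin$ holds for every regular filter $D$ on $\l$.
\item[(b)] Let $D$ be a regular ultrafilter on $\l$ satisfying $\fin$. Then
$M^\l/D$ is $\l^{++}$-universal for every infinite $M$. If $M_i\equiv N_i$ for
$i<\l$, then the second player wins the Ehrenfeucht-Fra\"\i ss\'e game of
length $\l^+$ on $\prod_iM_i/D$ and $\prod_iN_i/D$. If also $2^\l=\l^+$ and
the factors have size at most $\l^+$, these ultraproducts are isomorphic.
\end{enumerate}
\end{fact}

From now on $\l$ is a strong limit cardinal of cofinality $\omega$, and
$\langle\l_n:n<\omega\rangle$ is an increasing sequence of infinite cardinals
with limit $\l$. Filters on $\omega$ are proper and extend the Fr\'echet
filter $\Fr$.

\begin{definition}
Let $F$ be a filter on $\omega$. The principle $\S(F)$ says that there are
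tree orders $\prec_n$ on $\l^+$, for $n<\omega$, such that
\begin{description}
\item[(i)] $P_n(\beta)=\{\alpha:\alpha\prec_n\beta\}$ has size at most $\l_n$
for all $\beta<\l^+$;
\item[(ii)] $A(\alpha,\beta)=\{n:\alpha\prec_n\beta\}\in F$ whenever
$\alpha<\beta<\l^+$.
\end{description}
The filter $F$ is {\em tall} if every infinite subset of $\omega$ has an
infinite subset whose complement is in $F$.
\end{definition}

Nonprincipal ultrafilters are tall, and so is the summable filter
$$F_\Sigma=\Big\{A\subseteq\omega:\sum_{n\notin A}\frac1{n+1}<\infty\Big\}.$$
The Fr\'echet filter is not.

Shelah \cite[Theorem 2.3, Remark 2.5 and Proposition 5.1]{Sh} proved that
$\gap$ is equivalent to the following principle $\S_\l$: there are tree orders
on $\l^+$, increasing with $n<\omega$, whose union is $<$, and in each of which
the sizes of the predecessor sets are bounded below $\l$. Given a witness to
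$\S(\Fr)$, the orders $\bigcap_{k\ge n}\prec_k$ witness $\S_\l$. Given a
witness to $\S_\l$, we meet the bounds $\l_n$ by starting with empty orders
and repeating terms. So we have:

\begin{fact}\label{Shelah}
For any choice of the $\l_n$, $\S(\Fr)$ is equivalent to $\gap$.
\end{fact}

In particular (1) implies (2). We now prove that (2) implies (3).

\begin{theorem}\label{main}
Assume $\S(F_\Sigma)$, and assume $\S(E)$ for every nonprincipal ultrafilter
$E$ on $\omega$. Then $\fin$ holds for every regular ultrafilter $D$ on $\l$.
\end{theorem}

Fact~\ref{KS} then gives:

\begin{corollary}
Assume $\S(F)$ for every tall filter $F$. Then Conjecture 19 holds at $\l$. If
$2^\l=\l^+$, so does the strong form of Conjecture 18.
\end{corollary}

Fix a regular ultrafilter $D$ on $\l$. A function $y:\l\to\omega$ is
{\em unbounded} if $\{i:y(i)>n\}\in D$ for all $n$. We call $D$ {\em covered}
if there are an unbounded $y$ and finite sets $K_i$, $i<\l$, such that
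$$\{i:f(y(i))\in K_i\}\in D\quad\mbox{ for every }f\in\prod_n\l_n^+.$$
A covered ultrafilter can be handled much like the doubly regular filters of
\cite{KSV2}. For the other ultrafilters we need the next lemma. It assigns a
finite level to some of the ordinals at each coordinate $i$, so that levels go
down as we go up.

\begin{lemma}\label{levels}
Suppose $D$ is not covered. Let $\prec_k$, $k<\omega$, be tree orders on
$\l^+$ whose predecessor sets $P_k(\beta)$ have size at most $\l_k$, and let
$k(n)<\omega$ for $n<\omega$. Then there are integers $m_i$, $i<\l$, and
partial functions $z_\beta:\l\to\omega$, $\beta<\l^+$, such that
\begin{description}
\item[(i)] $\{i:z_\beta(i)\mbox{ is defined and }z_\beta(i)>n\}\in D$ for all
$\beta$ and $n$;
\item[(ii)] $z_\beta(i)\le m_i$ whenever it is defined;
\item[(iii)] if $z_\beta(i)=n$, $\alpha\in P_0(\beta)\cup\dots\cup
P_{k(n)}(\beta)$ and $z_\alpha(i)$ is defined, then $z_\alpha(i)>n$.
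\end{description}
\end{lemma}

We postpone its proof to the next section.
\medskip

\noindent{\bf Proof of Theorem~\ref{main}.}
\smallskip

\noindent Case 1: $D$ is covered, by $y$ and the sets $K_i$. Then
$E=\{A\subseteq\omega:y^{-1}(A)\in D\}$ is a nonprincipal ultrafilter. Let
$\langle\prec_n:n<\omega\rangle$ witness $\S(E)$, and let
$h_n(\alpha)<\l_n^+$ be the order type of $P_n(\alpha)$. Put
$$\alpha\lhd_i\beta\iff\alpha\prec_{y(i)}\beta\ \mbox{ and }\
h_{y(i)}(\alpha)\in K_i.$$
This is a tree order. Since $h_n$ is one to one on $P_n(\beta)$, each point
has at most $|K_i|$ predecessors. If $\alpha<\beta$, the first condition holds
for $D$-almost all $i$ because $A(\alpha,\beta)\in E$. The second does because
the function $n\mapsto h_n(\alpha)$ is in $\prod_n\l_n^+$. So $\fin$ holds.
\smallskip

\noindent Case 2: $D$ is not covered. Let $\langle\prec_n:n<\omega\rangle$
witness $\S(F_\Sigma)$, and for $\alpha<\beta$ put
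$$d(\alpha,\beta)=\sum_{k\notin A(\alpha,\beta)}\frac1{k+1}<\infty.$$
By (\ref{tree}),
\begin{equation}\label{triangle}
d(\alpha,\beta)\le d(\alpha,\gamma)+d(\beta,\gamma)\quad\mbox{ for }
\alpha<\beta<\gamma.
\end{equation}
Let $B_n(\beta)=\{\alpha<\beta:d(\alpha,\beta)\le2^n\}$. Choose $k(n)$ with
$\sum_{k\le k(n)}1/(k+1)>2^n$. Then
$B_n(\beta)\subseteq P_0(\beta)\cup\dots\cup P_{k(n)}(\beta)$. Let $m_i$ and
$z_\beta$ be given by Lemma~\ref{levels}.

Fix $i<\l$. Call $\beta$ {\em active} if $z_\beta(i)$ is defined, and write
$z(\beta)=z_\beta(i)$ and $B(\beta)=B_{z(\beta)}(\beta)$. By (iii) of the
lemma,
\begin{equation}\label{down}
z(\alpha)>z(\beta)\quad\mbox{ whenever $\alpha$ and $\beta$ are active and }
\alpha\in B(\beta).
\end{equation}
If $\beta$ is active and $B(\beta)$ contains an active point, let $p(\beta)$
be such a point for which $z$ is least. Let $\alpha\lhd_i\beta$ mean that
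$\alpha$ is one of $p(\beta),p(p(\beta)),\dots$. This is a tree order. The
values of $z$ increase along this sequence, so each point has at most $m_i$
predecessors.

We claim that $\alpha\lhd_i\beta$ whenever $\alpha$ and $\beta$ are active and
$\alpha\in B(\beta)$. We argue by induction on $\beta$. Let $n=z(\beta)$ and
$\gamma=p(\beta)$. Then $n<z(\gamma)\le z(\alpha)$. If $\gamma=\alpha$ we are
done. Otherwise, by (\ref{triangle}), the distance between $\alpha$ and
$\gamma$ is at most $2^{n+1}$, hence at most $2^{z(\gamma)}$ and at most
$2^{z(\alpha)}$. If $\gamma<\alpha$, then $\gamma\in B(\alpha)$, and
(\ref{down}) gives $z(\gamma)>z(\alpha)$, which is false. So $\alpha<\gamma$
and $\alpha\in B(\gamma)$. By the induction hypothesis
$\alpha\lhd_i\gamma\lhd_i\beta$, and the claim follows.

Now let $\alpha<\beta<\l^+$. By (i) of the lemma, for $D$-almost all $i$ both
points are active and $d(\alpha,\beta)\le2^{z_\beta(i)}$. For these $i$ the
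claim gives $\alpha\lhd_i\beta$.
\qed

\section{Proof of Lemma~\ref{levels}}

The difficulty is that $P_k(\beta)$ is infinite, so that (iii) asks us to
avoid infinitely many $D$-null sets at once. We shall arrange that all these
sets lie inside a single null set coming from the regularity of $D$.

Let $R$ be the set of pairs $(k,\tau)$ such that $k<\omega$ and $\tau$ is a
function from an ordinal less than $\l_k^+$ into some $\l_m^+$. Since $\l$ is
a strong limit cardinal, $|R|=\l$. By regularity there are finite sets
$w_i\subseteq R$, $i<\l$, such that each element of $R$ belongs to $w_i$ for
$D$-almost all $i$. Let $m_i=|w_i|$. The function $i\mapsto m_i$ is unbounded.

Let $h_k(\alpha)$ be the order type of $P_k(\alpha)$. By (\ref{tree}), $h_k$
maps $P_k(\beta)$ one to one onto the ordinal $h_k(\beta)$. For $\alpha<\l^+$
and $i<\l$ define the finite set
$$K_i(\alpha)=\{\tau(h_k(\alpha)):(k,\tau)\in w_i\mbox{ and }
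h_k(\alpha)\in{\rm dom}(\tau)\}.$$

By recursion on $\beta<\l^+$ we choose $z_\beta$, together with a function
$f_\beta\in\prod_n\l_n^+$, so that (i)--(iii) hold and
\begin{enumerate}
\item[(IH)] if $z_\beta(i)=m$, then $f_\beta(m)\notin K_i(\beta)$.
\end{enumerate}

Suppose this has been done below $\beta$. For $n<\omega$ let $Z_n$ be the set
of those $i$ for which no $\alpha\in P_0(\beta)\cup\dots\cup P_{k(n)}(\beta)$
has $z_\alpha(i)$ defined and at most $n$.

We show that $Z_n\in D$. For $k\le k(n)$ and $m\le n$ define
$\tau_{k,m}:h_k(\beta)\to\l_m^+$ by
$$\tau_{k,m}(h_k(\alpha))=f_\alpha(m)\quad\mbox{ for }\alpha\in P_k(\beta).$$
For $D$-almost all $i$, the finitely many pairs $(k,\tau_{k,m})$ all belong to
$w_i$. Take such an $i$, and let $k\le k(n)$, $m\le n$ and
$\alpha\in P_k(\beta)$. Then $f_\alpha(m)\in K_i(\alpha)$, so by (IH) we cannot
have $z_\alpha(i)=m$. Hence $i\in Z_n$.

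Let $y(i)$ be the largest $n\le m_i$ with $i\in Z_n$, or $0$ if there is none.
Then $y$ is unbounded, and $i\in Z_{y(i)}$ for $D$-almost all $i$. Since $D$ is
an ultrafilter and is not covered by $y$ and the sets $K_i(\beta)$, there is
$f_\beta\in\prod_n\l_n^+$ such that $f_\beta(y(i))\notin K_i(\beta)$ for
$D$-almost all $i$. Let $z_\beta$ be the restriction of $y$ to
$$\{i:i\in Z_{y(i)}\mbox{ and }f_\beta(y(i))\notin K_i(\beta)\}.$$
This set is in $D$, and (i)--(iii) and (IH) hold for $\beta$.
\qed

\section{How much of the transfer principle is needed?}

We first check that the isomorphism theorem gives back the finite square
principle. An equivalence of this kind is stated in \cite{KS2}, together with
one for universality which we do not use. We include a direct proof of what we
need.

\begin{proposition}\label{back}
Assume $2^\l=\l^+$. If the strong form of Conjecture 18 holds for a regular
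ultrafilter $D$ on $\l$, then $\fin$ holds.
\end{proposition}

\proof
Let $M$ have three sorts: $\l^+$, the nonempty finite sequences from $\l^+$,
and $(\omega,<)$. Equip it with the relation $\sqsubset$ of being a proper
initial segment, the length function $\ell$, and the function $e$ giving the
last entry of a sequence. Let $N\equiv M$ be saturated of size $\l^+$, and let
$\pi:N^\l/D\to M^\l/D$ be an isomorphism. For $\beta<\l^+$ choose
$a_\beta\in N^\l$, with values in the first sort, such that $\pi(a_\beta/D)$
is the class of the constant function $\beta$. Fix a nonstandard integer $c$
of $N$.

For each $i$ we choose sequences $s_\beta(i)$ of $N$, by recursion on $\beta$,
such that
$$s_\alpha(i)\sqsubset s_\beta(i)\ \ (\alpha<\beta),\qquad
e(s_\beta(i))=a_\beta(i),\qquad \ell(s_\beta(i))+n<c\ \ (n<\omega).$$
Finitely many of these demands are met by appending $a_\beta(i)$ to the
longest $s_\alpha(i)$ mentioned. So all of them can be met, by saturation.

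Let $t_\beta$ represent $\pi(s_\beta/D)$, and let $\langle n_i:i<\l\rangle$
represent the image under $\pi$ of the constant function $c$. For any
$\alpha,\beta<\l^+$ let $\alpha\lhd_i\beta$ mean that
$$t_\alpha(i)\sqsubset t_\beta(i),\qquad e(t_\alpha(i))=\alpha,\qquad
e(t_\beta(i))=\beta,\qquad \ell(t_\beta(i))<n_i.$$
This is a strict partial order, in which the predecessors of a point are
linearly ordered and at most $n_i$ in number. If $\alpha<\beta$, then
$\alpha\lhd_i\beta$ for $D$-almost all $i$.

Choose a cofinal $Z\subseteq\l^+$ such that, for $\beta<\gamma$ in $Z$, all
predecessors of $\beta$ in all the orders $\lhd_i$ are less than $\gamma$. On
$Z$ each $\lhd_i$ is contained in $<$, and so is a tree order. Identifying $Z$
with $\l^+$ gives $\fin$.
\qed

\begin{theorem}\label{necessary}
Suppose $\fin$ holds for every regular ultrafilter $D$ on $\l$. Then
\begin{enumerate}
\item[(a)] $\S(E)$ holds for every nonprincipal ultrafilter $E$ on $\omega$;
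\item[(b)] $\Box^*_\l$ holds;
\item[(c)] $\gap$ holds in an extension by a $\sigma$-centered forcing of size
at most $2^{\aleph_0}$.
\end{enumerate}
Moreover, (b) and (c) follow from $\S(E)$ for a single $E$.
\end{theorem}

\proof
(a) Partition $\l$ into sets $I_n$ of size $\l_n$. Let $D_n$ be a regular
ultrafilter on $I_n$, with regular family $\{Y^n_\xi:\xi<\l_n\}$, and put
\begin{equation}\label{sum}
D=\{Y\subseteq\l:\{n:Y\cap I_n\in D_n\}\in E\}.
\end{equation}
The sets $\bigcup\{Y^n_\xi:\xi<\l_n\}$, for $\xi<\l$, with the union taken
over $n$, show that $D$ is regular. Let the orders $\lhd_i$ witness $\fin$,
and define
$$\alpha\prec_n\beta\iff\{i\in I_n:\alpha\lhd_i\beta\}\in D_n.$$
This is a tree order. The set $P_n(\beta)$ is contained in a union of $\l_n$
finite sets. By (\ref{sum}), $A(\alpha,\beta)\in E$ for $\alpha<\beta$.

(b) Let $\langle\prec_n:n<\omega\rangle$ witness $\S(E)$. It suffices to find
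clubs $C_\delta\subseteq\delta$ of size less than $\l$, for limit
$\delta<\l^+$, such that for each $\gamma$ there are at most $\l$ sets
$C_\delta\cap\gamma$ with $\gamma$ a limit point of $C_\delta$. If
$\cf(\delta)=\omega$, let $C_\delta$ have order type $\omega$.

Suppose $\cf(\delta)>\omega$. As $\delta=\bigcup_nP_n(\delta)$, we can fix $n$
such that $P_n(\delta)$ is cofinal in $\delta$. Let
$$J=\{k:P_n(\delta)\cap P_k(\delta)\mbox{ is cofinal in }\delta\}.$$
Every sufficiently large $\alpha\in P_n(\delta)$ has
$A(\alpha,\delta)\subseteq J$, so $J\in E$. Let $C_\delta$ be the set of
$\gamma<\delta$ which are limit points of $P_n(\delta)\cap P_k(\delta)$ for
all $k\in J$. This is a club contained in the closure of $P_n(\delta)$.

Given $\gamma\in C_\delta$, pick $k\in J\cap A(\gamma,\delta)$. Each
$\xi\in P_n(\delta)\cap\gamma$ lies below some
$\alpha\in P_n(\delta)\cap P_k(\delta)\cap\gamma$. By (\ref{tree}) we have
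$\xi\in P_n(\alpha)$ and $\alpha\in P_k(\gamma)$. So $C_\delta\cap\gamma$ is a
subset of the closure of
$$\bigcup\{P_n(\alpha):\alpha\in P_k(\gamma)\}.$$
This set has size less than $\l$ and depends only on $\gamma$, $n$ and $k$.
Since $\l$ is a strong limit cardinal, there are at most $\l$ possibilities
for $C_\delta\cap\gamma$.

(c) Mathias forcing relative to $E$ is $\sigma$-centered and has size
$2^{\aleph_0}$. It adds a set $\{k_0<k_1<\dots\}$ which is almost contained in
every member of $E$. In the extension $\l$ is still a strong limit cardinal,
and $\langle\prec_{k_n}:n<\omega\rangle$ witnesses $\S(\Fr)$ for the sequence
$\langle\l_{k_n}:n<\omega\rangle$. Now apply Fact~\ref{Shelah}.
\qed

\section{The conjectures without the transfer principle}

\begin{theorem}\label{model}
If ZFC with a supercompact cardinal is consistent, then so is ZFC together
with the following statements:
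\begin{enumerate}
\item[(a)] GCH.
\item[(b)] $\Box^{\rm fin}_{\mu,D}$ holds for every infinite cardinal $\mu$
and every regular ultrafilter $D$ on $\mu$. Hence Conjecture 19 and the strong
form of Conjecture 18 hold at every infinite cardinal.
\item[(c)] $\nogap$.
\end{enumerate}
\end{theorem}

We may assume that GCH holds in $V$ and that $\kappa$ is supercompact. Let
$V_0=V[g]$, where $g$ is generic for the Levy collapse
${\rm Col}(\omega_1,<\kappa)$. Then $V_0$ satisfies GCH and $\kappa=\aleph_2$.
Put $\l=\aleph_\omega$ and $\l_n=\aleph_{n+2}$, computed in $V_0$.

We shall add witnesses to $\S(F)$ for all tall filters at once. The forcing
and its threading forcings are modelled on those for square sequences in
\cite{CFM}. The new point is that our threading forcings split into products.
This will turn a witness to $\S(\Fr)$ into a convergent sequence of
ultrafilters of a kind which cannot exist.

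The large cardinal is used only in the next lemma. It is an instance of the
branch arguments for narrow systems in \cite{LH}, and we give the proof for
completeness.

\begin{lemma}\label{reflect}
Let $V_1$ be an extension of $V_0$ by an $\aleph_2$-directed closed forcing
$\Q$. In $V_1$ let $\cf(\delta)\ge\aleph_2$, and let
$\rho:[\delta]^2\to\omega$ satisfy
$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$$
for $\alpha<\beta<\gamma$. Then in $V_1$ there is a cofinal $c\subseteq\delta$
such that $\rho$ is bounded on $[c]^2$.
\end{lemma}

\proof
Write $V_1=V_0[K]$, and let $j:V\to M$ witness that $\kappa$ is
$\theta$-supercompact, for a $\theta$ much larger than $|\Q|$ and $\delta$. By
the absorption property of the Levy collapse (see \cite{Cu}), a
$\sigma$-closed extension of $V_1$ contains a
${\rm Col}(\omega_1,<j(\kappa))$-generic $g^*\supseteq g$ with $K\in M[g^*]$.
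So $j$ lifts to $V_0$. The directed set $j[K]$ belongs to $M[g^*]$ and has
size at most $\aleph_1$ there, so it has a lower bound in $j(\Q)$. Forcing
below this bound lifts $j$ to $V_1$, again in a $\sigma$-closed extension of
$V_1$.

Let $\delta^*=\sup j[\delta]<j(\delta)$. The cofinality of $\delta$ is still
uncountable, so for some $m$ the set
$b=\{\alpha<\delta:j(\rho)(j(\alpha),\delta^*)\le m\}$ is cofinal in $\delta$.
By the second inequality, $\rho\le m$ on $[b]^2$.

Work in $V_1$, below a condition of the $\sigma$-closed forcing which forces
this of a name $\dot b$ and a fixed $m$. For a condition $r$ let $b_r$ be the
cofinal set of those $\alpha$ which some extension of $r$ forces into
$\dot b$. Suppose the lemma fails. Then for any $r^0$, $r^1$ and $n$ there are
$\alpha^0\in b_{r^0}$ and $\alpha^1\in b_{r^1}$ with $\alpha^0<\alpha^1$ and
$\rho(\alpha^0,\alpha^1)>n$. Otherwise the second inequality would bound $\rho$
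by $n$ on $[b_{r^0}]^2$.

Applying this repeatedly and taking lower bounds, we get conditions $r^0,r^1$
and ordinals $\alpha^0_n<\alpha^1_n$ such that $\rho(\alpha^0_n,\alpha^1_n)>n$
and $r^l$ forces $\alpha^l_n\in\dot b$, for all $n$ and $l<2$. Choose
$\beta^0\in b_{r^0}$ and $\beta^1\in b_{r^1}$ above all these ordinals, with
$\beta^0<\beta^1$. Then $\rho(\alpha^l_n,\beta^l)\le m$. The two inequalities
give $\rho(\alpha^0_n,\alpha^1_n)\le\max\{m,\rho(\beta^0,\beta^1)\}$ for all
$n$, a contradiction.
\qed

Work in $V_0$. Let $\F$ be the set of tall filters on $\omega$, and let
$X=\F\times\omega$. Then $|X|=\aleph_2=\l_0$. The {\em level} of $(F,n)\in X$
is $n$. Call $A\subseteq X$ {\em large} if $\{n:(F,n)\in A\}\in F$ for every
$F\in\F$. The large sets form a filter. It contains each set $X_n$ of points
of level at least $n$.

\begin{definition}
A condition in $\P$ is a sequence $p=\langle\prec_x:x\in X\rangle$ of tree
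orders on an ordinal $\gamma^p+1<\l^+$ such that
\begin{description}
\item[(i)] if $x$ has level $n$, every point has at most $\l_n$ predecessors
in $\prec_x$;
\item[(ii)] $\{x:\alpha\prec_x\beta\}$ is large whenever
$\alpha<\beta\le\gamma^p$.
\end{description}
We write $q\le p$ if the orders of $q$ restrict to those of $p$. For large $A$
we write $q\le_Ap$ if in addition $\gamma^p\preceq_x\gamma^q$ holds in $q$ for
all $x\in A$.
\end{definition}

\begin{lemma}\label{closed}
\begin{enumerate}
\item[(a)] Let $p\in\P$, and let $t:X\to\gamma^p+1$ be constant on a large
set. Then there is $q\le p$ in which $t(x)\prec_x\gamma^q$ for all $x\in X$.
\item[(b)] If $A\subseteq X_n$ is large, then $(\P,\le_A)$ is
$\l_n^+$-directed closed.
\end{enumerate}
\end{lemma}

\proof
(a) Replace $t(x)$ by $\gamma^p$ whenever $t(x)\preceq_x\gamma^p$. After this,
$t(x)=\gamma^p$ on a large set. Let $\gamma^q=\gamma^p+1$, and give it the
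$\prec_x$-predecessors $\{\xi:\xi\preceq_xt(x)\}$. Then $q$ is a condition.

(b) By (\ref{tree}), two conditions with a common $\le_A$-extension are
$\le_A$-comparable. So it suffices to bound a strictly $\le_A$-decreasing
sequence $\langle p_\xi:\xi<\theta\rangle$ of limit length $\theta<\l_n^+$.
Let $\gamma_\xi=\gamma^{p_\xi}$ and $\gamma=\sup_\xi\gamma_\xi$. Take the union
of the $p_\xi$ and add the point $\gamma$. For $x\in A$ its
$\prec_x$-predecessors are the $\alpha$ with $\alpha\prec_x\gamma_\xi$ for
some $\xi$. For $x\notin A$ it has none. Clause (i) holds because all levels
in $A$ are at least $n$. Clause (ii) holds because $A$ is large.
\qed

By (a), whenever $q\le p$ there is $r\le q$ with $r\le_Ap$. So the identity is
a projection from $(\P,\le_A)$ to $(\P,\le)$. Taking $A=X_n$ for each $n$, we
see that $\P$ adds no sequences of ordinals of length $\l_n$, and hence none
of length $\l$. Also every condition has an extension $q$ with
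$\gamma^q\ge\gamma$, by induction on $\gamma<\l^+$: at a limit of cofinality
at most $\l_n$ we build a $\le_{X_n}$-decreasing sequence. As $|\P|=\l^+$,
cardinals and GCH are preserved.

Let $W=V_0[G]$, where $G$ is $\P$-generic. There are no new filters on
$\omega$. The generic orders $\prec_{(F,n)}$, $n<\omega$, witness $\S(F)$ for
each tall $F$.

\begin{lemma}\label{nofr}
$\S(\Fr)$ fails in $W$.
\end{lemma}

\proof
Write $\delta$ for the $\l^+$ of $V_0$. For $Z\subseteq X$ let $\T_Z\in W$
consist of the functions $t:Z\to\delta$ which are constant on $Z\cap A$ for
some large $A$. Put $t'\le t$ if $t(x)\preceq_xt'(x)$ for all $x\in Z$. If $A$
is large and $Z_1,\dots,Z_r$ are disjoint from $A$ and from each other, then
the constancy requirement is empty on the $Z_l$, and
\begin{equation}\label{product}
\T_{A\cup Z_1\cup\dots\cup Z_r}\cong\T_A\times\T_{Z_1}\times\dots\times\T_{Z_r}.
\end{equation}
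Let $H$ be $\T_X$-generic over $W$. For large $A$ let $W_A$ be the extension
of $W$ by the restriction of $H$ to $A$, which is $\T_A$-generic by
(\ref{product}). We need two properties of these models.
\begin{enumerate}
\item[(A)] If $A\subseteq X_n$ is large, then $W_A$ is an extension of $V_0$
by a $\l_n^+$-directed closed forcing. In particular $\cf(\delta)>\l_n$ in
$W_A$.
\item[(B)] If $A$ and $B$ are large, every set of ordinals in $W_A\cap W_B$
belongs to $W_{A\cap B}$.
\end{enumerate}
For (A), send $p\in\P$ to the pair consisting of $p$ and the constant function
$\gamma^p$. This embeds $(\P,\le_A)$ into $\P*\dot\T_A$. The image is dense:
given $(p,\dot t)$, extend $p$ so that it decides $\dot t$ and $\gamma^p$
bounds its range, and then apply Lemma~\ref{closed}(a). For (B), note that by
(\ref{product}) $W_A$ and $W_B$ are mutually generic extensions of
$W_{A\cap B}$.

Suppose now that $\langle<_k:k<\omega\rangle\in W$ witnesses $\S(\Fr)$, with
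predecessor sets $P_k(\beta)$. For $\alpha<\beta$ let $\rho(\alpha,\beta)$ be
the least $m$ such that $\alpha<_k\beta$ for all $k\ge m$. By (\ref{tree}),
$\rho$ satisfies the inequalities of Lemma~\ref{reflect}. By that lemma and
(A), for each large $A$ there are a cofinal set $c_A\in W_A$ and $m_A<\omega$
with $\rho\le m_A$ on $[c_A]^2$. For $k\ge m_A$ put
$$b^A_k=\bigcup\{P_k(\beta):\beta\in c_A\}\in W_A.$$

We claim that $b^A_k=b^X_k$ for all but finitely many $k$. In $W_X$ the
cofinality of $\delta$ is uncountable. So there is $m$ such that cofinally
many $\alpha\in c_A$ have $\rho(\alpha,\alpha')\le m$ for some
$\alpha'\in c_X$ above $\alpha$. This gives $b^A_k\subseteq b^X_k$ for
$k\ge m,m_A,m_X$. The other inclusion is symmetric.

For the rest of the proof we work in $W_X$, which by (A) has the same subsets
of $X$ and of $\omega$ as $V_0$. For $m\ge m_X$ let
$$\Lambda_m=\{A\subseteq X:A\mbox{ is large and }b^X_m\in W_A\}.$$
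By (B), $\Lambda_m$ is a filter on $X$. By the claim, each large set belongs
to $\Lambda_m$ for all but finitely many $m$. The set $b^X_m$ is cofinal in
$\delta$, and each of its proper initial segments lies inside some
$P_m(\beta)$. So its order type is at most $\l_{m+1}$, and (A) gives
$X_{m+1}\notin\Lambda_m$.

We can therefore extend $\Lambda_m$ to an ultrafilter $U_m$ which contains
$X\setminus X_{m+1}$. It concentrates on a single level $n_m\le m$. Then
\begin{equation}\label{converge}
\mbox{every large set belongs to $U_m$ for all but finitely many $m$.}
\end{equation}
In particular $n_m\to\infty$. Let $U'_m$ be the ultrafilter on $\F$ obtained
from $U_m$ by identifying $\F\times\{n_m\}$ with $\F$. Choose an infinite
$Y\subseteq\omega$ on which $m\mapsto n_m$ is one to one and the $U'_m$ are
either pairwise distinct or all equal. We shall shrink $Y$ to an infinite
subset and find $Q_m\in U'_m$, for $m\in Y$, such that
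$$Q=\bigcup_{m\in Y}Q_m\times\{n_m\}$$
has large complement. Since $Q\in U_m$ for all $m\in Y$, this contradicts
(\ref{converge}).
\smallskip

\noindent Case 1: The $U'_m$ are pairwise distinct. An infinite subset of a
Hausdorff space has an infinite subset whose points have pairwise disjoint
neighbourhoods. So after shrinking $Y$ we can choose the $Q_m$ pairwise
disjoint. Then $\{n:(F,n)\in Q\}$ has at most one element for each $F$.
\smallskip

\noindent Case 2: They are all equal to a nonprincipal ultrafilter. As
$|\F|=\aleph_2$, this ultrafilter is countably incomplete. Choose the $Q_m$
decreasing with empty intersection. Then $\{n:(F,n)\in Q\}$ is finite for each
$F$.
\smallskip

\noindent Case 3: They are all principal at the same $F$. Since $F$ is tall,
we can shrink $Y$ so that the complement of $\{n_m:m\in Y\}$ is in $F$. Let
$Q_m=\{F\}$.
\qed

\noindent{\bf Proof of Theorem~\ref{model}.}
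In $W$ let $a\subseteq\aleph_{\omega+2}$ code $H(\aleph_{\omega+2})$, and pass
to $L[a]$. This model has the same $H(\aleph_{\omega+2})$ as $W$. So it
satisfies $\S(F)$ for all tall $F$, but not $\S(\Fr)$. By the relativized
condensation and fine structure arguments (\cite{Je}, \cite{De}), it satisfies
GCH, and $\Box_\mu$ for every $\mu\ge\aleph_{\omega+2}$. Clause (c) follows
from Fact~\ref{Shelah}.

For $\mu=\aleph_\omega$, clause (b) is Theorem~\ref{main}. For every other
$\mu$ we have $\langle\aleph_0,\aleph_1\rangle\rightarrow
\langle\mu,\mu^+\rangle$, by \cite{Ch} if $\mu$ is regular and by \cite{Je} if
$\mu$ is singular. So Fact~\ref{KS} applies.
\qed

Small forcing is known to be able to add special Aronszajn trees at successors
of singular cardinals (\cite{Ri}, \cite{HM}). In our model such a tree exists
already, by Theorem~\ref{necessary}(b), and the smallest nontrivial forcing
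restores the transfer principle.

\begin{corollary}
Relative to a supercompact cardinal, it is consistent with GCH and
$\Box^*_{\aleph_\omega}$ that the transfer principle fails at $\aleph_\omega$
but holds after adding one Cohen real.
\end{corollary}

\proof
Work in the model of Theorem~\ref{model}. Identify $\omega$ with the
rationals, and let $F$ consist of the complements of nowhere dense sets. This
filter is tall, so $\S(F)$ holds. A sequence of distinct rationals converging
to a Cohen real is almost contained in every member of $F$. Now argue as in
Theorem~\ref{necessary}(c).
\qed

\section{Failure at $\aleph_\omega$}

By Proposition~\ref{back} and Theorem~\ref{necessary}, under GCH the strong
form of Conjecture 18 fails at $\aleph_\omega$ whenever
$\Box^*_{\aleph_\omega}$ does. For the conjectures as originally stated we use
Chang's Conjecture
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$,
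which is consistent with GCH relative to large cardinals \cite{LMS}.

\begin{theorem}\label{failure}
Assume GCH and
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$, and
let $\l=\aleph_\omega$. Let $M$ be the countable random graph, and let
$N\equiv M$ have size $\l$. Then there is a regular ultrafilter $D$ on $\l$
such that $N^\l/D$ does not embed into $M^\l/D$. As $|N^\l/D|=\l^+$,
Conjectures 18 and 19 both fail at $\aleph_\omega$.
\end{theorem}

\proof
Let $\l_n=\aleph_{n+1}$, and define $D$ by (\ref{sum}), where $E$ is any
nonprincipal ultrafilter on $\omega$ and each $D_n$ is regular and good
\cite[Section 6.1]{CK}. Put $M_n=M^{I_n}/D_n$ and $N_n=N^{I_n}/D_n$. Then
$$M^\l/D\cong\prod_nM_n/E\quad\mbox{ and }\quad N^\l/D\cong\prod_nN_n/E.$$
Each $M_n$ has size less than $\l$. Each $N_n$ is $\aleph_2$-saturated and has
size $\l^{\l_n}=\l^+$.

Choose $v_\alpha\in\prod_nN_n$, for $\alpha<\l^+$, so that for each $n$ the
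vertices $v_\alpha(n)$ are pairwise distinct. Suppose there is an embedding,
and let $g_\alpha\in\prod_nM_n$ represent the image of $v_\alpha/E$. Regard
the $M_n$ as subsets of $\l$, and apply Chang's Conjecture to the functions
$\alpha\mapsto g_\alpha(n)$. We get $Y\subseteq\l^+$ of size $\aleph_1$ such
that each set $T_n=\{g_\alpha(n):\alpha\in Y\}$ is countable.

For a vertex $u/E$ of $\prod_nM_n/E$, the set of $\alpha\in Y$ such that $u/E$
is adjacent to $g_\alpha/E$ is determined by the neighbours of $u(n)$ in
$T_n$, for $n<\omega$. So at most $2^{\aleph_0}$ subsets of $Y$ arise in this
way. On the other hand, let $Y'\subseteq Y$ be arbitrary. By saturation, each
$N_n$ has a vertex which, among the $v_\alpha(n)$ with $\alpha\in Y$, is
adjacent to exactly those with $\alpha\in Y'$. These vertices give an element
of $\prod_nN_n/E$ whose image under the embedding picks out $Y'$. So all
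$2^{\aleph_1}$ subsets of $Y$ arise, contradicting GCH.
\qed

\end{document}
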